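\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Critical block models without a spectral gap and the Interacting Multiplicative Coalescent}
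\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the scaling limits of the component sizes of near-critical inhomogeneous random graphs whose kernels are bounded in $L^3$. No irreducibility, spectral gap, rank condition or convergence of the kernels is assumed. Every limit is an interacting multiplicative coalescent with one type for each eigenvalue in the critical window. For percolation on an arbitrary dense graph sequence, the limits are those of Aldous if and only if there is exactly one such eigenvalue. These results come from a spectral limit theorem which also allows heavy tails. In addition, we obtain the critical window and the limit for the symmetric stochastic block model in the whole range of its parameters, including a diverging number of classes.
\end{abstract}

\section{Introduction}

In the multiplicative coalescent of Aldous \cite{A}, two blocks of masses $x$ and $x'$ are replaced at rate $xx'$ by one block of mass $x+x'$. Its standard version $(\bX^*(t),t\in\R)$ describes the Erd\H{o}s--R\'enyi graph $G(n,n^{-1}+tn^{-4/3})$. The ordered component sizes, divided by $n^{2/3}$, converge to $\bX^*(t)$, the list of excursion lengths of $B(s)+ts-s^2/2$ above its running minimum, where $B$ is a Brownian motion. The other eternal versions, in which vertices of large degree remain visible, were found by Aldous and Limic \cite{AL}.

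The symmetric stochastic block model (SBM) $G_m(n,p,q)$ has $m$ classes of $n$ vertices. Its edges are independent, with probability $p$ inside a class and $q$ between classes. Konarovskyi and Limic \cite{KL} proved that for fixed $m$ and
\[
p=n^{-1}+tn^{-4/3},\qquad q=un^{-4/3},
\]
the rescaled component sizes converge to a vector $\zeta_m(t,u)$, which they called the \emph{interacting multiplicative coalescent}. To construct it, take $m$ independent copies of $\bX^*(t)$, link blocks $x,x'$ from different copies independently with probability $1-e^{-uxx'}$, and list the masses of the resulting clusters. Their proof uses the decomposition of the graph into $m$ critical Erd\H{o}s--R\'enyi graphs.

For general kernels the threshold is determined by the largest eigenvalue, as shown by Bollob\'as, Janson and Riordan \cite{BJR}, and for dense graph sequences by Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}. Inside the critical window and beyond rank one, the closest earlier results are of two kinds.

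The first kind gives conditions for the Aldous limit. Bhamidi et al.\ \cite{BBSW} treat positive kernels with finitely many types. Baslingker et al.\ \cite{BBBSW} treat weighted graphs converging to an $L^3$ graphon, under additional regularity conditions. Hu and Sun \cite{HS} treat irreducible finite-type kernels and regular kernels on compact spaces. These works also describe distances or surplus edges, which we do not study.

The second kind concerns degree-corrected block models. Clancy \cite{C} obtains the limits for two classes in three regimes, with heavy tails allowed. Clancy, Konarovskyi and Limic \cite{CKL} encode the model with any fixed number of classes by a random field, and announce limit theorems for a sequel.

We start from a general matrix of edge intensities, with no classes given in advance. The main results, in Section~\ref{sec:limits}, are as follows.
\begin{itemize}
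\item Theorem~\ref{thm:main} computes the limit from the eigenvalues in the critical window and their eigenvectors. There may be any fixed number of these. The next eigenvalue may tend to $1$, the rank is unrestricted, and heavy tails are allowed.
\item Theorem~\ref{thm:class} classifies the limits for all sequences of kernels bounded in $L^3$. If the cubes of the kernels are uniformly integrable, it gives a necessary and sufficient condition for the Aldous limit. This covers critical percolation on any dense graph sequence. It also covers any SBM on $N$ vertices with edge probabilities $O(1/N)$, whatever the number and the sizes of its classes.
\item Theorem~\ref{thm:sbm} treats $G_m(n,p,q)$ with no restriction on $m$ or on the ratio $q/p$.
\end{itemize}

We use the threshold construction of Sellke \cite{S}. First passage descriptions of critical epidemics go back to Martin-L\"of \cite{ML}. Component masses are represented by jumps of a first passage process in \cite{L,MR} for rank one, and in \cite{CKL} for block models, based on the fields of Chaumont and Marolleau \cite{CM}. The main new step here is a reduction of the $N$-dimensional first passage problem to one of fixed dimension, by means of an energy estimate.

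For vectors indexed by vertices, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ are the norm and scalar product of $l^2$, and $\|\cdot\|_p$ is the $l^p$ norm. Absolute values, products and minima of such vectors are taken coordinatewise. For vectors $s,s'\in\R^k$ indexed by types, $|s|$ is the Euclidean norm and $s\cdot s'$ the scalar product. All vector inequalities are coordinatewise, and $\one=(1,\dots,1)$. The space of non-increasing non-negative sequences in $l^2$ is denoted by $\cvd$.

The remainder of this section introduces the threshold construction and the limiting object. Section~\ref{sec:conv} contains the reduction, and Section~\ref{sec:limits} the limit theorems. Section~\ref{sec:rem} gives examples and says what is left open. Auxiliary results are proved in the appendix.

\subsection{The threshold construction and first consequences}

Let $A=(A_{ij})$ be a symmetric matrix with non-negative entries, indexed by a finite or countable set. In the graph $G(A)$, distinct vertices $i,j$ are joined independently with probability $1-e^{-A_{ij}}$. Given weights $w_i\ge0$, a set $S$ has mass $w(S)=\sum_{i\in S}w_i$. We write $\bM(A,w)$ for the list of component masses, in non-increasing order whenever this is possible.

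Throughout, $(\xi_i)$ denotes a family of independent exponential variables of rate $1$. For $y>0$ let $S(y)$ be the smallest set $S$ that contains every $i$ with
\[
\xi_i<yw_i+\sum_{j\in S}A_{ij}.
\]
For a list of masses $\bx$ put
\[
Y_\bx(y)=\sum_jx_j\I\{\xi_j<yx_j\},\qquad y>0.
\]
If $\bx$ is random, the thresholds in this formula are independent of it. Note that $\E Y_\bx(y)\le y\|\bx\|^2$ for deterministic $\bx$. When $Y_\bx$ is finite, its jumps are almost surely the positive entries of $\bx$.

\begin{lemma}\label{lem:sellke}
The processes $w(S(\cdot))$ and $Y_{\bM(A,w)}$ have the same finite-dimensional laws.
\end{lemma}

\begin{proof}
Give vertex $i$ an independent exponential clock of rate $w_i$. Let $S'(y)$ be the union of the components in which some clock rings before time $y$. Then $w(S'(\cdot))$ is distributed as $Y_{\bM(A,w)}$.

Suppose that the vertex set is finite, and fix $y_1<\dots<y_l$. Start with $y=y_1$ and $S=\emptyset$. In each round add to $S$ all vertices with $\xi_i<yw_i+\sum_{j\in S}A_{ij}$. When a round adds nothing, record $S$ and pass to the next value of $y$. This produces the sets $S(y_j)$. The sets $S'(y_j)$ are produced in the same way, by adding the vertices that have rung before $y$ or have a neighbour in $S$. In both procedures, given the past, the vertices $i\notin S$ are added independently with probabilities $1-e^{-\Delta_i}$, where $\Delta_i$ is the increase of $yw_i+\sum_{j\in S}A_{ij}$ since the previous round. So the laws agree.

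In the countable case, both $S(y)$ and $S'(y)$ are increasing limits of their versions for finite vertex sets.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\bX^n$ be random elements of $\cvd$. Let $Y$ be a finite, non-negative, non-decreasing process on $(0,\infty)$ with $Y(y)/y\to0$ in probability as $y\to\infty$. Suppose that the finite-dimensional laws of $Y_{\bX^n}$ converge to those of $Y$ on a dense set $\DD$. Then the jumps of $Y$ can be ordered into an element $\bX$ of $\cvd$, and $\bX^n\to\bX$ in distribution in $\cvd$. Moreover, $Y$ and $Y_\bX$ have the same finite-dimensional laws on $\DD$.
\end{lemma}

\begin{proof}
For deterministic $\bx$ and $y\ge1$,
\[
\E e^{-Y_\bx(y)/y}=\prod_j\Big(1-(1-e^{-yx_j})(1-e^{-x_j/y})\Big)\le\exp\Big(-\frac14\sum_{j:\,x_j\le1/y}x_j^2\Big).
\]
For $\bx=\bX^n$ the last sum therefore tends to $0$ in probability, as $n\to\infty$ and then $y\to\infty$ in $\DD$.

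Let $\Sigma$ be the sum of the entries of $\bx$ that exceed $1/y$. Their contribution to $Y_\bx(y)$ is at most $\Sigma$ and has mean at least $\Sigma/2$. Hence $\p\{Y_\bx(y)\ge\Sigma/4\}\ge1/3$, and the sums $\Sigma$ for $\bx=\bX^n$ are tight for each $y\in\DD$. These two facts give tightness of $(\bX^n)$ in $\cvd$.

With common thresholds, $\E|Y_\bx(y)-Y_{\bx'}(y)|\le y\|\bx-\bx'\|\,\|\bx+\bx'\|$. So for every limit point $\bX'$, the processes $Y_{\bX'}$ and $Y$ agree in law on $\DD$. The jumps of a monotone function are determined by its values on a countable dense set, and this identifies the law of $\bX'$.
\end{proof}

\subsection{The limiting object}

Fix $k\ge1$. Consider a symmetric $k\times k$ matrix $Q$, vectors $\kappa\in[0,\infty)^k$ and $\mu\in(0,\infty)^k$, and a sequence $c=(c_i)_{i\ge1}$ in $[0,\infty)^k$ with $\sum_i|c_i|^3<\infty$. We call $(Q,\kappa,c,\mu)$ \emph{admissible} if
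\begin{gather}
Q_{ab}\ge\sum_ic_{ia}c_{ib}\quad\text{for all }a\ne b,\label{eq:adm1}\\
\kappa_a>0\quad\text{or}\quad\sum_ic_{ia}^2=\infty\quad\text{for each }a.\label{eq:adm2}
\end{gather}
Let $B_1,\dots,B_k$ be Brownian motions, independent of each other and of $(\xi_i)$. For $x\ge0$ and $s\in\R^k$ define
\begin{gather*}
W_a(x)=\sqrt{\kappa_a}\,B_a(x)-\frac{\kappa_ax^2}{2},\qquad
H(s)=\sum_ic_i\big(\I\{\xi_i<c_i\cdot s\}-(c_i\cdot s)^+\big),\\
F_a(s)=(Qs)_a+W_a(s_a^+)+H_a(s).
\end{gather*}
By Lemma~\ref{lem:vc}, the partial sums $H^J$ over $i\le J$ converge to $H$ locally uniformly in probability, and hence almost surely along a subsequence. Thus $F_a$ is locally bounded and lower semicontinuous. By \eqref{eq:adm1},
\begin{equation}\label{eq:quasi}
F_a(s)\le F_a(s')\quad\text{whenever }s\le s'\text{ and }s_a=s_a'.
\end{equation}

\begin{lemma}\label{lem:T}
Almost surely, for every $y>0$ the set
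\[
\cS(y)=\{s\in[0,\infty)^k:\ F(s)+y\mu\le0\}
\]
has a least element $T(y)$. The coordinates of $T(y)$ are positive and non-decreasing in $y$, and $T(y)/y\to0$ in probability as $y\to\infty$.
\end{lemma}

\begin{proof}
Put $\ell_i=c_i\cdot\one$ and $h(x)=(e^{-x}-1+x)/x$, which increases from $0$ to $1$. Then
\[
\frac{\E F_a(L\one)}{L}=(Q\one)_a-\frac{\kappa_aL}{2}-\sum_ic_{ia}\ell_i\,h(L\ell_i)\longrightarrow-\infty\qquad(L\to\infty)
\]
by \eqref{eq:adm2}, while $\Var F_a(L\one)=O(L)$. So $F_a(L\one)/L\to-\infty$ in probability. It follows that the decreasing sets $\cS(y)$ are almost surely non-empty, and that $\p\{\beta y\one\in\cS(y)\}\to1$ for every $\beta>0$.

The set $\cS(y)$ is closed, and it is stable under minima by \eqref{eq:quasi}. A minimizer of $s\cdot\one$ is therefore its least element. If $s\ge0$ and $s_a=0$, then $F_a(s)\ge F_a(0)=0$, so $s\notin\cS(y)$.
\end{proof}

We write $\zeta(Q,\kappa,c,\mu)$ for the ordered list of jumps of $y\mapsto\mu\cdot T(y)$, and call it the interacting multiplicative coalescent with $k$ types. That it belongs to $\cvd$ is part of the conclusion of Theorem~\ref{thm:main}. Proposition~\ref{pro:graph} shows that it extends the object of \cite{KL}.

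Multiplying $\mu$ by $\alpha>0$ multiplies $\zeta$ by $\alpha$. For $k=1$ we have $\zeta(t,1,0,\alpha)\stackrel d=\alpha\bX^*(t)$. If $c=0$, Brownian scaling with $s_a=\kappa_a^{-1/3}s_a'$ gives
\begin{equation}\label{eq:scale}
\zeta(Q,\kappa,0,\mu)\stackrel d=\zeta(Q',\one,0,\mu'),\qquad Q'_{ab}=\frac{Q_{ab}}{(\kappa_a\kappa_b)^{1/3}},\quad\mu_a'=\frac{\mu_a}{\kappa_a^{1/3}}.
\end{equation}

\section{Convergence of the threshold process}\label{sec:conv}

\subsection{Assumptions and formulation of the statement}

For each $n$ let $A$ be a symmetric $N\times N$ matrix with non-negative entries, let $w\ge0$ be a weight vector, and let $\eps>0$, with $\eps\to0$. The dependence on $n$ is suppressed, and $C$ denotes constants independent of $n$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A$. Fix $k\ge1$, and let $\cH$ be the span of the first $k$ eigenvectors. Put
\[
r_i=\Big(\sum_jA_{ij}^2\Big)^{1/2},\qquad\rho=\|r\|_3,\qquad\delta=1-\lambda_{k+1}.
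\]
The number $\eps$ is the width of the critical window. We assume:
\begin{itemize}
\item[(A1)] $\lambda_j=1+O(\eps)$ for $j\le k$, $\delta>0$, and $\eps+\rho^2=o(\delta)$.
\item[(A2)] $\|e\|_3^2\le C\eps\|e\|^2$ for all $e\in\cH$, and $\|w\|^2\le C\eps$.
\end{itemize}
The spectrum lies in $[-\lambda_1,\lambda_1]$, so $\delta$ is bounded and $\rho\to0$. The next lemma, proved below, recovers the types from the matrix.

\begin{lemma}\label{lem:basis}
Under \textup{(A1)}, $\cH$ has an orthogonal basis $e_1,\dots,e_k$ such that $\eps\|e_a\|^2=1$ and $\eps\|e_a^-\|^2\to0$ for each $a$.
\end{lemma}

Fix such a basis, write $e(i)=(e_a(i))_{a\le k}$, and label the vertices so that $|e(i)|$ is non-increasing. By (A1) and (A2), every subsequence has a further subsequence along which there are finite limits
\begin{equation}\label{eq:par}
\ip{e_a}{(A-I)e_b}\to Q_{ab},\quad e(i)\to c_i,\quad\|e_a\|_3^3\to\kappa_a+\sum_i|c_{ia}|^3,\quad\ip{w}{e_a}\to\mu_a .
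\end{equation}
Here $\kappa_a\ge0$ by Fatou's lemma. The eigenvalues of $Q$ are the limits of $(\lambda_j-1)/\eps$, $j\le k$. The last assumption excludes degenerate limits.
\begin{itemize}
\item[(A3)] The limits \eqref{eq:par} exist, all $\mu_a$ are positive, and \eqref{eq:adm2} holds.
\end{itemize}

\begin{proposition}\label{pro:main}
Under \textup{(A1)--(A3)}, $(Q,\kappa,c,\mu)$ is admissible. Outside a countable set of values of $y$, the finite-dimensional laws of $w(S(y))$ converge to those of $\mu\cdot T(y)$.
\end{proposition}

\subsection{Auxiliary statements and proof of Proposition~\ref{pro:main}}

Let $P$ be the orthogonal projection onto $\cH$, and write $x^\perp=x-Px$. Put $\cE(x,x')=\ip{x}{(I-A)x'}$ and $\cE(x)=\cE(x,x)$. The form $\cE$ splits over $\cH$ and $\cH^\perp$, and it is positive on $\cH^\perp$. For every $x$,
\begin{equation}\label{eq:BD}
\cE(|x|)\le\cE(x),\qquad|Ax|\le\|x\|\,r .
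\end{equation}
The first inequality, familiar from the Beurling--Deny criterion, holds because $A_{ij}\ge0$. For $v\in\cH^\perp$ and large $n$, the spectral theorem gives the first two of the bounds
\begin{equation}\label{eq:perp}
\begin{gathered}
\delta\|v\|^2\le\cE(v),\qquad\|(I-A)v\|^2\le3\,\cE(v),\\
\|Av\|_3\le\rho\|v\|\le o(1)\,\cE(v)^{1/2},\qquad\|v\|_3\le2\,\cE(v)^{1/2}.
\end{gathered}
\end{equation}
The other two follow from (A1) and $v=Av+(I-A)v$.

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
For a unit vector $e\in\cH$,
\begin{equation}\label{eq:lattice}
\big\||e|^\perp\big\|^2\le\delta^{-1}\big(\cE(e)-\cE(P|e|)\big)\le C\eps/\delta\to0 .
\end{equation}
We can choose the basis to minimize $\sum_a\|e_a^-\|$. So it suffices to find suitable bases along a subsequence of any given subsequence.

Take an orthonormal basis $(\phi_a)$ of $\cH$ and put $\Phi(i)=(\phi_a(i))_a$. Let $\nu_n$ be the measure on the unit sphere of $\R^k$ that puts mass $|\Phi(i)|^2$ at $\Phi(i)/|\Phi(i)|$ for each $i$ with $\Phi(i)\neq0$. Its total mass is $k$, so we may assume that $\nu_n\to\nu$ weakly. If $\varphi$ is continuous and positively homogeneous of degree one, then
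\[
\sum_i\varphi(\Phi(i))^2=\int\varphi^2\,d\nu_n\to\int\varphi^2\,d\nu .
\]
In particular, the linear function $\ell_x(\vartheta)=x\cdot\vartheta$ has norm $|x|$ in $L^2(\nu)$. By \eqref{eq:lattice}, $|\ell_x|$ agrees $\nu$-almost everywhere with a linear function. So the linear functions form a $k$-dimensional vector sublattice of $L^2(\nu)$.

A $k$-dimensional Archimedean vector lattice is lattice isomorphic to $\R^k$ \cite[Section II.3]{Sch}. Our sublattice therefore has a basis $\ell_{x_1},\dots,\ell_{x_k}$ of non-negative functions with disjoint supports and norm one. The vectors $x_a$ are orthonormal, and we take $e_a(i)=\eps^{-1/2}x_a\cdot\Phi(i)$. Then $\eps\|e_a^-\|^2\to\int(\ell_{x_a}^-)^2d\nu=0$.
\end{proof}

Write $[x]=(\eps\ip{e_a}{x})_a\in\R^k$, so that $Px=\sum_a[x]_ae_a$ and $|[x]|\le\sqrt\eps\|x\|$. With $Q^n_{ab}=-\cE(e_a,e_b)\to Q_{ab}$ we have
\begin{equation}\label{eq:split}
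\cE(x,x')=-[x]\cdot Q^n[x']+\cE(x^\perp,x'^\perp).
\end{equation}
Let $\iota_1,\dots,\iota_k$ be the standard basis of $\R^k$. Put $f_a=|e_a|$ and $f(i)=(f_a(i))_a$. By (A2) and the labelling, $\|f_a\|_3\le C$ and $|f(i)|\le Ci^{-1/3}$.

\begin{lemma}\label{lem:f}
\textup{(i)} We have $[f_a]\to\iota_a$, $\cE(f_a^\perp)\to0$, $\|f_a-e_a\|_3\to0$ and $\|Af_a-f_a\|\to0$.

\textup{(ii)} If $a\ne b$, then $\lim_{J\to\infty}\limsup_n\sum_{i>J}(f_a\wedge f_b)(i)^3=0$.

\textup{(iii)} The parameters $(Q,\kappa,c,\mu)$ are admissible.
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:basis} gives $[f_a]\to\iota_a$. By \eqref{eq:BD}, $\cE(f_a^\perp)\le\cE(e_a)-\cE(Pf_a)\to0$. The other two claims follow from \eqref{eq:perp}, (A2) and $\|(A-I)Pf_a\|=O(\sqrt\eps)$.

(ii) Let $h=f_a\wedge f_b$ and $v=h^\perp$. Since $\eps\|h\|^2\le\eps\ip{f_a}{f_b}\to0$, we have $[h]\to0$. Also $\cE(|f_a-f_b|)\le\cE(f_a-f_b)\le C$ and $2h=f_a+f_b-|f_a-f_b|$, so $\cE(v)\le C$ by \eqref{eq:split}. Write $h=z+z'$, with $z=(I-A)v$ and $z'=Av+Ph$. Then $\|z\|\le C$ and $\|z'\|_3\to0$. For $i>J$ we have $h(i)\le\min(|z_i|,CJ^{-1/3})+|z_i'|$. Hence $\limsup_n\sum_{i>J}h(i)^3\le CJ^{-1/3}$.

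(iii) By (i), $c_i\ge0$, and only \eqref{eq:adm1} remains. Fix $J$ and $a\ne b$. Let $z_\pm$ equal $e_a\pm e_b$ on $\{1,\dots,J\}$ and vanish elsewhere. Then $[z_\pm]\to0$ and $\|Az_\pm\|\le CJ\rho\to0$. The vector $x=|e_a-e_b-z_-|$ satisfies
\[
\cE(x)\le\cE(e_a-e_b-z_-)=\cE(e_a-e_b)+\|z_-\|^2+o(1).
\]
As in (ii), $[x]\to\iota_a+\iota_b$ and $\cE(x^\perp)\le C$. So for $i\le J$ we have $x_i=0$ and, by \eqref{eq:perp}, $(Ax)_i=z_+(i)+o(1)$. Consequently
\[
\cE(x)-\|z_+\|^2+o(1)=\cE(x+z_+)\ge\cE(P(x+z_+))=\cE(e_a+e_b)+o(1).
\]
The two displays give $\|z_+\|^2-\|z_-\|^2\le4Q_{ab}+o(1)$, that is, $\sum_{i\le J}c_{ia}c_{ib}\le Q_{ab}$.
\end{proof}

We now fix $y>0$ and reach $S(y)$ along a continuous path. Let $U(0)=0$ and
\begin{equation}\label{eq:ode}
\dot U=yw+A\eta-U,\qquad\eta_i(t)=\I\{\xi_i\le U_i(t)\},
\end{equation}
where $\dot U$ is the right derivative. Between the finitely many jumps of $\eta$, the vector $\dot U$ is proportional to $e^{-t}$, and at a jump it increases. Thus $\dot U\ge0$ and $\dot U(t)\to0$ as $t\to\infty$.

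Almost surely no $\xi_i$ equals one of the finitely many numbers $yw_i+\sum_{j\in S}A_{ij}$. Induction over the jumps then shows that the support of $\eta$ stays inside $S(y)$. Since $U(\infty)=yw+A\eta(\infty)$, the vector $\eta(\infty)$ is the indicator of $S(y)$.

For $x\in[0,\infty)^N$ let $M_i(x)=\I\{\xi_i\le x_i\}-x_i\wedge\xi_i$. We abbreviate $M=M(U(t))$ and $D=(U-\xi)^+$, so that
\begin{equation}\label{eq:eta}
\eta=U+M-D .
\end{equation}
In the filtration generated by $\eta$, the path $U$ is predictable. By the lack of memory, $\eta_i$ has intensity $(1-\eta_i)\dot U_i$, and different coordinates do not jump together. So for deterministic $g$, $\ip gM$ is a martingale with predictable bracket $\sum_ig_i^2(U_i\wedge\xi_i)$.

Fix $R\ge1$ and let
\[
\tau=\inf\{t:\sqrt\eps\|U(t)\|+\|U(t)\|_3\ge R\}\in(0,\infty].
\]
Since $\E\eta_i(\tau)=\E(U_i(\tau)\wedge\xi_i)$, the inequalities of H\"older and Doob give
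\begin{equation}\label{eq:doob}
\E\|g\eta(\tau)\|^2\le\min\big(\|g\|^2,R\|g\|_3^2\big),\qquad
\E\sup_{t\le\tau}\ip gM^2\le4\,\E\|g\eta(\tau)\|^2 .
\end{equation}
In the rest of this section, the terms $O_\p$ and $o_\p$ are uniform over finite $t\le\tau$, and constants may depend on $y$ and $R$. Define
\[
V=U^\perp,\qquad s(t)=\big(\eps\ip{f_a}{U(t)}\big)_{a\le k},\qquad\bar f=f_1+\dots+f_k+r/\rho .
\]
Then $\|\bar f\|_3\le C$. For $t\le\tau$ we have $s(t)\in[0,R]^k$ and $s-[U]=o(1)$.

\begin{lemma}\label{lem:energy}
We have $\cE(V)=O_\p(1)$ and $\|D\|=O_\p(1)$. There are a random variable $\theta=o_\p(1)$ and vectors $z(t)\ge0$ with $\|z(t)\|\le\theta$ such that
\begin{equation}\label{eq:close}
|U_i(t)-s(t)\cdot f(i)|\le\theta\bar f(i)+z_i(t)\qquad\text{for all $i$ and all $t\le\tau$.}
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:doob} to the rows of $A$ and summing, we get
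\[
\E\sup_{t\le\tau}\|AM\|^2\le4\,\E\|r\eta(\tau)\|^2\le4R\rho^2 .
\]
The vectors $U$, $\dot U$ and $AD$ are non-negative. By \eqref{eq:ode} and \eqref{eq:eta},
\[
0\le\ip U{\dot U}\le y\ip Uw-\cE(U)+\ip{APU}M+\ip V{AM}.
\]
Here $\ip Uw$ and $\cE(PU)$ are bounded. The third term is $O_\p(1)$, by \eqref{eq:doob} with $g=e_a$. The fourth is at most $\cE(V)^{1/2}O_\p(\rho/\sqrt\delta)$. Thus $\cE(V)\le O_\p(1)+o_\p(1)\cE(V)^{1/2}$, which proves the first claim. In particular $(\rho+\sqrt\eps)\|V\|=o_\p(1)$.

Next,
\[
D\le\eta U\le\eta|PU|+\eta|AV|+|(I-A)V|\le(R+\rho\|V\|)\,\eta\bar f+|(I-A)V|,
\]
so $\|D\|=O_\p(1)$ by \eqref{eq:perp} and \eqref{eq:doob}.

Call a vector \emph{negligible} if its absolute value has a bound of the form on the right of \eqref{eq:close}. Projecting \eqref{eq:ode} onto $\cH^\perp$ and solving, we find
\[
V(t)=\int_0^te^{t'-t}\big(yw+AM\big)^\perp\,dt'+A\int_0^te^{t'-t}\big(V-D^\perp\big)\,dt',
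\]
with the integrands evaluated at time $t'$. The first term is $o_\p(1)$ in $l^2$. By \eqref{eq:BD}, the second is bounded in absolute value by $\rho\sup_{t'\le\tau}(\|V\|+\|D\|)\,\bar f$. So $V$ is negligible.

By Lemma~\ref{lem:f}(i) and \eqref{eq:perp}, so is $f_a-e_a=(Pf_a-e_a)+Af_a^\perp+(I-A)f_a^\perp$. It remains to write
\[
U-\sum_as_af_a=V+\sum_a([U]_a-s_a)e_a+\sum_as_a(e_a-f_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:test}
We have
\[
\ip{f_a}{\dot U}=y\mu_a+(Qs)_a+\ip{f_a}{\eta-U}+o_\p(1),\qquad\ip w\eta=\mu\cdot s+o_\p(1).
\]
\end{lemma}

\begin{proof}
If $g$ is deterministic and $\|g\|\to0$, then $\ip g{\eta-U}=\ip g{M-D}=o_\p(1)$, by \eqref{eq:doob} and Lemma~\ref{lem:energy}. We use this with $g=Af_a-f_a$ in the identity
\[
\ip{f_a}{\dot U}=y\ip{f_a}w-\cE(f_a,U)+\ip{Af_a}{\eta-U}.
\]
Here $\ip{f_a}w\to\mu_a$, because $\|f_a-e_a\|\,\|w\|\to0$. Also $-\cE(f_a,U)=(Qs)_a+o_\p(1)$ by \eqref{eq:split}, because $\cE(f_a^\perp,V)^2\le\cE(f_a^\perp)\cE(V)=o_\p(1)$. For the second claim take $g=w$, and note that $|\ip wV|\le C\sqrt\eps\|V\|=o_\p(1)$.
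\end{proof}

\begin{lemma}\label{lem:couple}
Fix $R$ and finitely many values of $y$. The field $F$ and the thresholds for all $n$ can be defined on one probability space so that the following holds for some deterministic $\beta_n\ge0$ with $\beta_n\to0$. For each of these $y$ and each $a$,
\begin{equation}\label{eq:sandwich}
F_a(s-\beta_n\one)-o_\p(1)\le\ip{f_a}{\dot U}-y\mu_a\le F_a(s+\beta_n\one)+o_\p(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The coupling.} By \eqref{eq:close} there are numbers $\theta_n>0$ tending to $0$ such that, with probability tending to one, $|U_i-s\cdot f(i)|\le\theta_n$ for all $i$, all $t\le\tau$ and the given $y$. Let $J^*\le\infty$ be the number of non-zero $c_i$. Choose integers $J=J_n\le J^*$ converging to $J^*$ so slowly that
\[
\beta_n=\max_{i\le J}\frac{2\theta_n+kR\,|f(i)-c_i|}{|c_i|}\qquad\text{satisfies}\qquad J\beta_n\to0 .
\]
If $J=0$, put $\beta_n=0$. Let $g_a(i)=f_a(i)\I\{i>J\}$. Then $\sum_{i\le J}|f(i)-c_i|\to0$ and $\|g_a\|_\infty\to0$. By \eqref{eq:par}, Lemma~\ref{lem:f}(ii) and H\"older's inequality,
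\[
\sum_ig_a(i)g_b(i)g_{b'}(i)\to\kappa_a\I\{a=b=b'\}.
\]
For deterministic $s\ge0$ set
\[
W_a^n(s)=\sum_ig_a(i)\big(\I\{\xi_i\le s\cdot f(i)\}-s\cdot f(i)\big).
\]
The mean of $W_a^n(s)$ tends to $-\kappa_as_a^2/2$. The covariance of $W^n_a(s)$ and $W^n_b(s')$ tends to $\kappa_a(s_a\wedge s_a')\I\{a=b\}$. By Lindeberg's theorem, the finite-dimensional laws of $(W_a^n(s))_{a,s}$ converge to those of $(W_a(s_a))_{a,s}$.

By Skorokhod's theorem, we may realize the thresholds with $i>J_n$ so that $W_a^n(s)\to W_a(s_a)$ almost surely for all rational $s$. For $i\le J_n$ we use the independent sequence $(\xi_i)$ that defines $H$. Lemmas~\ref{lem:energy} and~\ref{lem:test} depend only on the law of the thresholds, so they remain valid.

\emph{The vertices $i\le J$.} With probability tending to one,
\[
c_i\cdot(s-\beta_n\one)<U_i<c_i\cdot(s+\beta_n\one)\qquad\text{for all }i\le J,\ t\le\tau .
\]
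On this event,
\begin{equation}\label{eq:hubs}
H_a^J(s-\beta_n\one)-CJ\beta_n\le\sum_{i\le J}f_a(i)(\eta_i-U_i)\le H_a^J(s+\beta_n\one)+CJ\beta_n .
\end{equation}

\emph{The vertices $i>J$.} We claim that
\begin{equation}\label{eq:bulk}
\ip{g_a}{\eta-U}=W_a(s_a)+o_\p(1).
\end{equation}
Fix a rational $\gamma>0$ and let $\Gamma=\gamma\mathbb Z^k\cap[0,R]^k$. For $t\le\tau$, round the coordinates of $s(t)$ down to obtain $s^\circ\in\Gamma$, and put $U_i^\circ=s^\circ\cdot f(i)$. Then $|U-U^\circ|\le(\gamma+\theta)\bar f+z$, and
\[
\ip{g_a}{\eta-U}-W_a^n(s^\circ)=\ip{g_a}{M(U)-M(U^\circ)}-\ip{g_a}{D-(U^\circ-\xi)^+}.
\]

Let $\bar\eta_i=\max(\eta_i(\tau),\I\{\xi_i\le R\bar f(i)\})$, so that $\E\|\bar f\bar\eta\|^2\le C$. The last term above is bounded in absolute value by
\[
\ip{\bar f\bar\eta}{|U-U^\circ|}\le(\gamma+\theta)\|\bar f\bar\eta\|^2+\theta\|\bar f\bar\eta\| .
\]

On the event $\{\theta\le\gamma\}$ we have $\sum_ig_a(i)^2|U_i-U_i^\circ|\le C\gamma$. Apply Lemma~\ref{lem:freedman} to each point of $\Gamma$. For $x>0$ this gives
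\[
\limsup_n\p\Big\{\sup_{t\le\tau}|\ip{g_a}{M(U)-M(U^\circ)}|>3x\Big\}\le4(1+R/\gamma)^ke^{-x^2/(2C\gamma)} .
\]
Letting $n\to\infty$ and then $\gamma\to0$, and using the continuity of $W_a$, we obtain \eqref{eq:bulk}.

Now \eqref{eq:sandwich} follows from Lemma~\ref{lem:test}, \eqref{eq:hubs}, \eqref{eq:bulk} and the locally uniform convergence of $H^J$ to $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Admissibility is Lemma~\ref{lem:f}(iii). Let $\DD$ be the set of $y$ at which $T$ is almost surely continuous. Its complement is countable, since $T$ is monotone. Fix $y_1<\dots<y_l$ in $\DD$ and $R\ge1$, and use the coupling of Lemma~\ref{lem:couple}. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:boot}
\sqrt\eps\|U\|+\|U\|_3\le C_0|s|+o_\p(1),
\end{equation}
where $C_0$ does not depend on $R$. The probability of $\Omega_R=\{C_0|T(y_l+1)|<R\}$ tends to one as $R\to\infty$. So it suffices to show, for each $y=y_j$, that $w(S(y))\to\mu\cdot T(y)$ in probability on $\Omega_R$. Passing to subsequences, we may assume that all the $o_\p(1)$ terms tend to zero almost surely.

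Fix an outcome in $\Omega_R$ and $y'\in(y,y+1)$. For large $n$, the continuous path $s(t)+\beta_n\one$ starts strictly below $T(y')$ in every coordinate. Suppose that there is a first time $t\le\tau$ at which one of its coordinates, say the $a$th, equals $T_a(y')$. At that time \eqref{eq:sandwich} and \eqref{eq:quasi} give
\[
0\le\ip{f_a}{\dot U}\le y\mu_a+F_a(T(y'))+o(1)\le(y-y')\mu_a+o(1).
\]
This is impossible for large $n$. Therefore $s(t)\le T(y')$ for all $t\le\tau$, and \eqref{eq:boot} forces $\tau=\infty$.

We can now choose $t_n<\infty$ such that $\eta(t_n)=\eta(\infty)$ and $\ip{f_a}{\dot U(t_n)}\le1/n$ for all $a$. Let $s^*$ be a limit point of $s(t_n)$. The lower bound in \eqref{eq:sandwich} and lower semicontinuity give $s^*\in\cS(y)$. Hence $T(y)\le s^*\le T(y')$. Letting $y'\downarrow y$, we conclude that $s(t_n)\to T(y)$. By Lemma~\ref{lem:test}, $w(S(y))=\ip w{\eta(t_n)}\to\mu\cdot T(y)$.
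\end{proof}

\section{Scaling limits of near-critical graphs and block models}\label{sec:limits}

Convergence of random vectors in this section is in distribution in $\cvd$. The ordered component sizes are denoted by $\bC$.

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A3)},
\[
\bM(A,w)\longrightarrow\zeta(Q,\kappa,c,\mu).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sellke}, Lemma~\ref{lem:T} and Proposition~\ref{pro:main}, we can apply Lemma~\ref{lem:transfer} with $Y=\mu\cdot T$.
\end{proof}

For $k=1$ the limit depends on $A$ only through its Perron eigenvalue and eigenvector. The Brownian case reads as follows.

\begin{corollary}\label{cor:one}
Let $\phi\ge0$ be a unit eigenvector for $\lambda_1$. Suppose that $\lambda_2<1$, $\rho^2=o(1-\lambda_2)$, $\|\phi\|_\infty=o(\|\phi\|_3)$ and $\sqrt N=O(\|\phi\|_1)$. Then
\[
\frac{\lambda_1-1}{\|\phi\|_3^2}\to t\qquad\text{implies}\qquad\frac{\|\phi\|_3}{\|\phi\|_1}\,\bC\longrightarrow\bX^*(t).
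\]
\end{corollary}

\begin{proof}
Take $\eps=\|\phi\|_3^2\le\|\phi\|_\infty/\|\phi\|_3\to0$, $e_1=\phi/\|\phi\|_3$ and $w_i=\|\phi\|_3/\|\phi\|_1$. Since $\lambda_1\phi\le r$, we have $\eps=O(\rho^2)$. Thus (A1)--(A3) hold with parameters $(t,1,0,1)$.
\end{proof}

When $c=0$, the limit has a graphical construction. By \eqref{eq:scale} we may take $\kappa=\one$.

\begin{proposition}\label{pro:graph}
Let $(Q,\one,0,\mu)$ be admissible, and let $\bZ^a\stackrel d=\bX^*(Q_{aa})$, $a\le k$, be independent. Give block $(a,j)$ the mass $\mu_aZ_j^a$. For $a\ne b$, link $(a,j)$ and $(b,l)$ independently with probability $1-\exp(-Q_{ab}Z_j^aZ_l^b)$. Let $\bM$ be the list of cluster masses. Then $Y_\bM\stackrel d=\mu\cdot T$ and $\bM\stackrel d=\zeta(Q,\one,0,\mu)$.

In particular, $\zeta_m(t,u)\stackrel d=\zeta(Q,\one,0,\one)$ for $k=m$, $Q_{aa}=t$ and $Q_{ab}=u$, $a\ne b$.
\end{proposition}

\begin{proof}
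Let $T^a(y)$ be the first time at which $X_a(x)=Q_{aa}x+W_a(x)$ reaches $-y$. Apply Proposition~\ref{pro:main} and Lemma~\ref{lem:transfer} to $N=n$, $A_{ij}=n^{-1}+Q_{aa}n^{-4/3}$ and $w_i=n^{-2/3}$. This shows that the left-continuous processes $T^a$ and $Y_{\bZ^a}$ have the same law.

Starting from $s^{(0)}=0$, iterate
\[
s_a^{(l+1)}=T^a\Big(y\mu_a+\sum_{b\ne a}Q_{ab}s_b^{(l)}\Big).
\]
By induction the iterates increase and stay below $T(y)$. Since the $X_a$ are continuous, the limit lies in $\cS(y)$, so it equals $T(y)$.

With $Y_{\bZ^a}$ in place of $T^a$, the same iteration is the threshold construction for the graph of blocks. Its limit has coordinates $\sum_{j:(a,j)\in S(y)}Z_j^a$. Lemma~\ref{lem:sellke} now gives $Y_\bM\stackrel d=\mu\cdot T$, and it remains to compare the jumps.
\end{proof}

We next consider arbitrary symmetric matrices with non-negative entries, of size $N\to\infty$, subject only to
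\begin{equation}\label{eq:K}
\sum_ir_i^3=O(N^{-1/2}).
\end{equation}
Since $r_i^3\le N^{1/2}\sum_jA_{ij}^3$, this holds whenever the step kernels $NA_{ij}$ on $[0,1]^2$ are bounded in $L^3$. If their cubes are uniformly integrable, then also
\begin{equation}\label{eq:K0}
\max_ir_i=o(N^{-1/6}).
\end{equation}

\begin{theorem}\label{thm:class}
Assume \eqref{eq:K}, and put $t_j=N^{1/3}(\lambda_j-1)$.
\begin{itemize}
\item[(a)] If $t_1\to-\infty$, then $N^{-2/3}\bC\to0$. If $t_1\to+\infty$, then the largest entry of $N^{-2/3}\bC$ tends to infinity in probability.
\item[(b)] If $t_1$ is bounded, then $N^{-2/3}\bC$ is tight in $\cvd$. Every subsequence has a further subsequence along which, for some $k\ge1$, the numbers $t_1,\dots,t_k$ converge, $t_{k+1}\to-\infty$, and
\[
N^{-2/3}\bC\longrightarrow\zeta(Q,\kappa,c,\mu).
\]
The limit has $k$ types. Its parameters are given by \eqref{eq:par} with $\eps=N^{-1/3}$ and $w_i=N^{-2/3}$.
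\item[(c)] If $t_1$ is bounded and \eqref{eq:K0} holds, then $c=0$ in \textup{(b)}. In this case all limit points have the form $\alpha\bX^*(t)$, with $\alpha>0$ and $t\in\R$, if and only if
\[
N^{1/3}(\lambda_1-\lambda_2)\to\infty .
\]
\item[(d)] Up to a constant factor, every $\zeta(Q,\kappa,0,\mu)$ with admissible parameters is the limit for an SBM with edge probabilities $O(1/N)$.
\end{itemize}
\end{theorem}

\begin{proof}
(b) By \eqref{eq:K}, $\rho^2=O(\eps)$ and $\sum_j\lambda_j^2=\|r\|^2\le N^{1/3}\rho^2\le C$. So the number of eigenvalues above $1/2$ is bounded, and we can extract a subsequence along which the $t_j$ behave as stated. Then (A1) holds. Each $e\in\cH$ equals $Ae'$ with $\|e'\|\le2\|e\|$, so
\begin{equation}\label{eq:er}
|e|\le2\|e\|\,r .
\end{equation}
This gives (A2). Pass to a subsequence along which \eqref{eq:par} holds. By H\"older's inequality,
\[
\ip w{f_a}=N^{-2/3}\|e_a\|_1\ge N^{-2/3}\frac{\|e_a\|^4}{\|e_a\|_3^3}=\|e_a\|_3^{-3},
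\]
and for each fixed $J$,
\[
\sum_{i>J}|e_a(i)|^3\ge N^{-1/2}\big(N^{1/3}-O(1)\big)^{3/2}\to1 .
\]
Since $\ip w{f_a-e_a}\to0$, we get $\mu_a>0$ and $\kappa_a\ge1$. So (A3) holds, and Theorem~\ref{thm:main} applies.

(a) If $t_1\to-\infty$, summing over paths gives $\E\|N^{-2/3}\bC\|^2\le\ip w{(I-A)^{-1}w}\le1/|t_1|\to0$.

Let $t_1\to+\infty$. By the proof of (b), we may assume that $A/\lambda_1$ satisfies (A1)--(A3), with limiting field $F$. For fixed $t$, the matrix $(1+t\eps)A/\lambda_1$ is eventually entrywise at most $A$. It satisfies (A1)--(A3) with field $F(s)+ts$. Let $T^{(t)}$ be the corresponding process of Lemma~\ref{lem:T}. It suffices to show that the largest jump of $\mu\cdot T^{(t)}$ tends to infinity as $t\to\infty$.

The last assertion of Lemma~\ref{lem:transfer} gives $T^{(t)}(0+)=0$. Since $F$ is locally bounded, $|T^{(t)}(y)|\to\infty$ as $y\to\infty$. Fix $L>1$. Once $t>\sup_{[0,L]^k}|F|$, no $s\ge0$ with $1\le\max_as_a\le L$ satisfies $F(s)+ts\le0$. Then $T^{(t)}$ jumps over this region, and $\mu\cdot T^{(t)}$ has a jump of size at least $(L-1)\min_a\mu_a$.

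(c) By \eqref{eq:K0} and \eqref{eq:er}, $c=0$. If $t_2\to-\infty$, then $k=1$ along every subsequence in (b), and the limit has the stated form by \eqref{eq:scale}. Otherwise $k\ge2$ along some subsequence, and Theorem~\ref{thm:diff} in the appendix shows that the limit does not have this form.

(d) We may assume that $\kappa=\one$ and $\sum_a\mu_a^{3/2}=1$. Take classes of sizes $n_a\sim\mu_a^{3/2}N$. For $i$ in class $a$ and $j$ in class $b$, put
\[
A_{ij}=n_a^{-1}\I\{a=b\}+Q_{ab}(n_an_b)^{-2/3}.
\]
Let $e_a$ be $N^{1/6}n_a^{-1/2}$ times the indicator of class $a$. The limits in \eqref{eq:par} are $Q_{ab}(\mu_a\mu_b)^{-1/4}$, $0$, $\mu_a^{-3/4}$ and $\mu_a^{3/4}$. Theorem~\ref{thm:main} and \eqref{eq:scale} give the limit $\zeta(Q,\one,0,\mu)$.
\end{proof}

Finally we return to $G_m(n,p,q)$, where now all four parameters may vary. Every sequence of such models has a subsequence along which either $m$ is fixed, or $m\to\infty$ and $q\ge p$, or $m\to\infty$ and $q<p$.

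\begin{theorem}\label{thm:sbm}
Consider $G_m(n,p,q)$ with $m\ge2$, $n\ge1$ and $N=mn\to\infty$. Put $d=np+(m-1)nq$.
\begin{itemize}
\item[(i)] Let $m$ be fixed, $n^{1/3}(d-1)\to t$ and $n^{4/3}q\to u\in[0,\infty]$. If $u<\infty$, then $n^{-2/3}\bC\to\zeta_m(t-(m-1)u,u)$. If $u=\infty$, then $N^{-2/3}\bC\to\bX^*(m^{1/3}t)$.
\item[(ii)] Let $m\to\infty$, $q\ge p$ and $N^{1/3}(d-1)\to t$. Then $N^{-2/3}\bC\to\bX^*(t)$.
\item[(iii)] Let $m\to\infty$ and $q<p$. Let $\chi_j$ be the $j$th moment of the size of the component of a given vertex in $G\big(n,\frac{p-q}{1-q}\big)$, and put $\omega=\chi_2^{2/3}\chi_1^{-1}N^{-1/3}$. Then $\omega\to0$, and
\[
\frac{Nq\chi_1-1}{\omega}\to t\qquad\text{implies}\qquad\frac{\chi_2^{1/3}}{\chi_1N^{2/3}}\,\bC\longrightarrow\bX^*(t).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $\hat p=-\ln(1-p)$ and $\hat q=-\ln(1-q)$.

In (i) and (ii), both $p$ and $q$ are $O(1/N)$. The model is $G(A)$ for the block matrix with entries $\hat p$ and $\hat q$, and $\rho^2=O(N^{-1/3})$. Its largest eigenvalue is $\lambda_1=d+O(1/N)$, with constant eigenvector. The eigenvalue $\lambda_1-N\hat q$ occurs $m-1$ times, and the remaining eigenvalues are $0$.

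In (i) with $u<\infty$, apply Theorem~\ref{thm:main} with $k=m$, $\eps=n^{-1/3}$, $w_i=n^{-2/3}$, and $e_a$ equal to $n^{-1/3}$ times the indicator of class $a$. Proposition~\ref{pro:graph} identifies the limit. This case is the theorem of \cite{KL}. In (i) with $u=\infty$, and in (ii), apply Corollary~\ref{cor:one}.

For (iii) we use \cite[Proposition 4]{A}, which states the following. Let finitely many blocks of masses $x_i$ be linked independently with probabilities $1-e^{-vx_ix_j}$, and put $\sigma_j=\sum_ix_i^j$. If
\begin{equation}\label{eq:aldous}
\sigma_3/\sigma_2^3\to1,\qquad\max_ix_i/\sigma_2\to0,\qquad v-1/\sigma_2\to t,
\end{equation}
then the ordered cluster masses converge to $\bX^*(t)$.

Our graph is the union of $G(N,q)$ and an independent graph $G'$, which consists of $m$ independent copies of $G\big(n,\frac{p-q}{1-q}\big)$. Let $\Sigma_j$ be the sum of the $j$th powers of the component sizes of $G'$, and let $K$ be the largest of these sizes. Put $L=(\E\Sigma_3)^{1/3}$. Then $\E\Sigma_2=N\chi_1$, $L^3=N\chi_2$ and $\omega=L^2/\E\Sigma_2$.

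Apply Lemma~\ref{lem:moments} to each copy, and use $\sum x_i^4\le(\sum x_i^3)^{4/3}$ within each copy. This gives
\[
\Var\Sigma_3\le Cm\Big(\frac{L^3}m\Big)^2=o(L^6),\qquad
\Var\Sigma_2\le\E\Sigma_4\le Cm\Big(\frac{L^3}m\Big)^{4/3}=o(L^4).
\]
Hence $\Sigma_3/L^3\to1$ and $K/L\to0$ in probability, and $\Sigma_2/\E\Sigma_2=1+o_\p(\omega)$. Since $\Sigma_2\ge\Sigma_3/K$, we have $\Sigma_2/L^2\to\infty$ in probability, so $\omega\to0$.

Give each vertex the mass $L/\E\Sigma_2$, which is the factor in the statement. Given $G'$, its components are linked as above with $v=N\hat q\chi_1/\omega$. Moreover,
\[
\sigma_2=\omega(1+o_\p(\omega)),\qquad\sigma_3=\omega^3\Sigma_3/L^3,\qquad\max_ix_i=\omega K/L .
\]
We have $q=O(1/N)$, and $\omega\ge N^{-1/3}$ because $\chi_2\ge\chi_1^2\ge1$. So $v-1/\omega\to t$, and \eqref{eq:aldous} holds in probability. It remains to apply the cited result conditionally on $G'$, along almost surely convergent subsequences.
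\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsubsection*{Percolation on dense graphs}
Consider any sequence of graphs on $N$ vertices with edge density bounded away from zero, and let $\Lambda_1\ge\Lambda_2$ be the two largest adjacency eigenvalues. Retain each edge with probability $(1+tN^{-1/3})/\Lambda_1$, which is $O(1/N)$. The corresponding matrix $A$ is a multiple of the adjacency matrix and has $t_1\to t$. By Theorem~\ref{thm:class}, every limit point of $N^{-2/3}\bC$ is one of the laws in Proposition~\ref{pro:graph}. They are all rescaled Aldous limits exactly when $(\Lambda_1-\Lambda_2)/N^{2/3}\to\infty$.

\subsubsection*{Types and classes}
The types need not be the classes of the model. Take three classes of size $n$, with intensities
\[
\frac1n\begin{pmatrix}1&0&\beta\\0&1&\beta\\\beta&\beta&1-\gamma\end{pmatrix},\qquad n^{-1/3}\ll\gamma\le1,\qquad\beta^2=u\gamma n^{-1/3},\quad u>0 .
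\]
The two largest eigenvalues are $1+(2u+o(1))n^{-1/3}$ and $1$, and the others are at most $1-\gamma$. The first two eigenvectors are asymptotically proportional to $(1,\pm1,0)$. Theorem~\ref{thm:main} gives $n^{-2/3}\bC\to\zeta_2(u,u)$. The first two classes interact in the limit, although no edge joins them.

\subsubsection*{Degree-corrected block models}
Let $\bx^1,\dots,\bx^m$ be non-negative weight vectors supported on disjoint classes, with $m$ fixed and each $\|\bx^a\|^2$ of order $\eps$. Suppose that each satisfies the conditions of \cite{AL}. That is, $\bx^a/\|\bx^a\|^2$ has a limiting profile as in the two middle limits of \eqref{eq:par}, and this profile satisfies \eqref{eq:adm2}. Let $w=\sum_a\bx^a$ and
\[
A_{ij}=\sum_{a,b}K_{ab}\frac{x_i^ax_j^b}{\|\bx^a\|\,\|\bx^b\|},
\]
where $K$ is any sequence of symmetric matrices with non-negative entries and largest eigenvalue $1+O(\eps)$.

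Then $\rho^2=O(\eps)$ and $A$ has rank at most $m$. Each $e_a$ is a combination of the vectors $\bx^b/\|\bx^b\|^2$ whose coefficients are bounded, asymptotically non-negative and do not all tend to zero. So (A1)--(A3) hold along subsequences, with no further condition on $K$.

\subsubsection*{Questions not settled here}
The results concern component masses at a fixed value of the parameters. We do not prove convergence of the processes in time, of surplus edges or of distances. Outside the class \eqref{eq:K}, assumptions (A1)--(A3) are only claimed to be sufficient. In particular, they do not cover several critical communities whose windows have different orders of magnitude.

\appendix
\section{Appendix}

\subsection{Two maximal inequalities}

\begin{lemma}\label{lem:vc}
Let $b_J=\sum_{i>J}|c_i|^3$. For $J<J'$ and $R>0$,
\[
\E\sup_{|s|\le R}|H_a^{J'}(s)-H_a^J(s)|\le C_k(Rb_J)^{1/2}+R^2b_J .
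\]
\end{lemma}

\begin{proof}
Replacing $(c_i\cdot s)^+$ by $\p\{\xi_i<c_i\cdot s\}$ changes the sum by at most $R^2b_J$. By symmetrization, the expected supremum of the centred sum is at most twice that of $|\sum_{i\in I(s)}\epsilon_ic_{ia}|$. Here the $\epsilon_i$ are independent signs and $I(s)=\{J<i\le J':\xi_i<c_i\cdot s\}$.

For a family $\mathcal I$ of subsets of a finite set, of Vapnik--Chervonenkis dimension at most $k+1$, Dudley's entropy bound gives
\[
\E\max_{I\in\mathcal I}\Big|\sum_{i\in I}\epsilon_ig_i\Big|\le C_k\|g\|;
\]
see \cite[Corollary 2.2.8 and Theorem 2.6.4]{VW}. Given $(\xi_i)$, the sets $I(s)$ are cut out of the points $c_i/\xi_i\in\R^k$ by half-spaces. So this bound applies with $g_i=c_{ia}\I\{\xi_i<R|c_i|\}$, $J<i\le J'$. Finally, $\E\|g\|^2\le Rb_J$.
\end{proof}

\begin{lemma}\label{lem:freedman}
Let $U$ solve \eqref{eq:ode}. Let $g$ and $U^\circ\ge0$ be deterministic vectors, and let $x,v>0$. The probability that for some $t$ both
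\[
\sum_ig_i^2|U_i(t)-U_i^\circ|\le v\qquad\text{and}\qquad|\ip g{M(U(t))-M(U^\circ)}|>3x
\]
is at most $4\exp\big(-x^2/(2v+2x\|g\|_\infty)\big)$.
\end{lemma}

\begin{proof}
We use Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG}. For a martingale $L$ starting at $0$, with jumps bounded by $b$ and predictable bracket $\langle L\rangle$, it states that
\[
\p\{\exists t:\ |L(t)|\ge x,\ \langle L\rangle_t\le v\}\le2e^{-x^2/(2v+2xb)} .
\]
Reparametrize the time interval $[0,\infty]$ as $[0,1]$, and continue the path by $U(t)=U(1)+(t-1)\one$ for $t\ge1$. The compensator of $\eta_i$ is still $U_i\wedge\xi_i$. Integrating $g_i\I\{U_i>U_i^\circ\}$ and $g_i\I\{U_i\le U_i^\circ\}$ against $dM_i$, and summing over $i$, gives the martingales
\[
L^+(t)=\ip g{M(U(t)\vee U^\circ)-M(U^\circ)},\qquad L^-(t)=\ip g{M(U(t)\wedge U^\circ)}.
\]
The scalar product in the statement equals $L^+(t)+L^-(t)-L^-(\infty)$.

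Let $t_0$ be the first time at which $\sum_ig_i^2(U_i^\circ-U_i)^+\le v$. The bracket of $L^-$ increases by at most $v$ after $t_0$. At a time $t$ as in the statement, $t\ge t_0$ and $\langle L^+\rangle_t\le v$. Moreover, either $|L^+(t)|>x$ or $\sup_{t'\ge t_0}|L^-(t')-L^-(t_0)|>x$. Apply Freedman's inequality to each alternative.
\end{proof}

\subsection{Moments of component sizes}

\begin{lemma}\label{lem:moments}
Let $\Sigma_j$ be the sum of the $j$th powers of the component sizes of $G(n,p)$. Then $\Var\Sigma_j\le\E\Sigma_{2j}$ for $j\ge1$. Moreover, $\E\Sigma_3^2\le C(\E\Sigma_3)^2$, with $C$ independent of $n$ and $p$.
\end{lemma}

\begin{proof}
Let $C_i$ be the component of $i$. Then
\[
\Sigma_j^2=\Sigma_{2j}+\sum_{i,i'}|C_i|^{j-1}|C_{i'}|^{j-1}\I\{i'\notin C_i\}.
\]
Given $C_i$, the component of a vertex $i'\notin C_i$ is stochastically smaller than its unconditioned version. This proves the first claim.

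Let $K$ be the largest component size, and let $l\ge2$ be the least integer with $\p\{K\ge l\}\le1/e$. Hutchcroft's universal tightness theorem \cite[Theorem 2.2]{H} states that $\p\{K\ge\alpha l\}\le e^{-\alpha/9}$ for all $\alpha\ge1$. Hence $\E K^6\le Cl^6$, while $\E\Sigma_3\ge\E K^3\ge(l/2)^3/e$. Since $\Sigma_6\le K^3\Sigma_3$, the first claim and the Cauchy--Schwarz inequality give
\[
\E\Sigma_3^2\le(\E\Sigma_3)^2+C\,\E\Sigma_3\,(\E\Sigma_3^2)^{1/2}.
\]
This implies the second claim.
\end{proof}

\subsection{Several types never give the Aldous limit}

\begin{theorem}\label{thm:diff}
Let $(Q,\kappa,0,\mu)$ be admissible, with $k\ge2$. Then $\zeta(Q,\kappa,0,\mu)$ is not distributed as $\alpha\bX^*(t)$ for any $\alpha>0$ and $t\in\R$.
\end{theorem}

\begin{proof}
We may take $\kappa=\one$. We first derive an identity that holds for every $k\ge1$. Write $\psi_a=\sqrt{\mu_a}$, $Z=\sum_a\psi_a^3$, $\sigma=\sqrt{2y}$, $T=T(y)$ and $Y=\mu\cdot T$.

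If $F_a(T)+y\mu_a$ were negative, then by continuity and \eqref{eq:quasi} we could decrease $T_a$ without leaving $\cS(y)$. Therefore
\begin{equation}\label{eq:exact}
T_a^2=\sigma^2\psi_a^2+2(QT)_a+2B_a(T_a).
\end{equation}
The variable $\Xi=1+\max_a\sup_{x\ge0}|B_a(x)|/(1+x)^{3/4}$ has finite moments of all orders. By \eqref{eq:exact}, $|T|\le C(\sigma+\Xi)$. Dividing $T_a^2-\sigma^2\psi_a^2$ by $T_a+\sigma\psi_a$, we obtain $|T-\sigma\psi|\le C\,\Xi^2$ for $\sigma\ge1$, and then
\begin{equation}\label{eq:asym}
T_a-\sigma\psi_a\to h_a:=(Q\psi)_a/\psi_a\qquad\text{almost surely and in $L^2$, as $y\to\infty$.}
\end{equation}
In particular, $Y/\sigma\to Z$.

Equip $\R^k$ with the scalar product $\ip x{x'}_\psi=\sum_a\psi_ax_ax_a'$. Decompose
\[
T=(Y/Z)\psi+\Delta,\qquad h=b\psi+h',
\]
where $\Delta$ and $h'$ are orthogonal to $\psi$. By \eqref{eq:asym}, $\Delta\to h'$ in $L^2$.

The variable $T_a$ is an integrable stopping time for the filtration of $B_a$ enlarged by the entire paths of the other Brownian motions. So $\E B_a(T_a)=0$. Multiplying \eqref{eq:exact} by $\psi_a$, summing and taking expectations, we find
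\begin{equation}\label{eq:id}
\frac{\E Y^2}Z-\sigma^2Z-2b\,\E Y=\|h'\|_\psi^2-\E\|\Delta-h'\|_\psi^2 .
\end{equation}
For $k=1$ the right side is zero.

Now let $k\ge2$, and suppose that $\zeta\stackrel d=\alpha\bX^*(t)$. By Proposition~\ref{pro:graph}, for each $y$ the variable $Y$ has the same law as in a model with one type. The constant $Z$ is the same in both models, because $Y/\sigma\to Z$. Subtracting the two versions of \eqref{eq:id}, we see that its right side is a constant multiple of $\E Y$.

This right side converges to $\|h'\|_\psi^2$, while $\E Y\to\infty$. So it vanishes for all $y$. Hence $h'=0$, and $\Delta=0$ almost surely. In other words, $Q\psi=b\mu$ and $T=L\psi$ with $L=Y/Z>0$. Dividing \eqref{eq:exact} by $\mu_a$ now gives
\[
\frac{B_1(\psi_1L)}{\mu_1}-\frac{B_2(\psi_2L)}{\mu_2}=0 .
\]
But $L=\min\{l\ge0:l\psi\in\cS(y)\}$ is an integrable stopping time of the process $(B_a(\psi_al))_{a\le k}$, $l\ge0$. By Wald's identity, the left side has second moment $(\psi_1^{-3}+\psi_2^{-3})\E L>0$. This is a contradiction.
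\end{proof}

\end{document}
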